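# A short proof of the optimal gap bound for balanced allocations in batches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Los and Sauerwald proved that a suitably small bias towards light bins keeps the gap at $O(\sqrt{(b/n)\log n})$ when weighted balls are allocated to $n$ bins in batches of size $b\in[2n\log n,n^3]$. We give a short, self-contained proof. We estimate the $L^k$ norm of $e^{\gamma(x_i-x_j)}$ over one batch, where $x_i,x_j$ are two loads and $k$ is of order $\log n$. The triangle inequality then gives two linear recurrences, which imply the theorem. The proof has explicit constants, removes the restriction $b\le n^3$, and shows that the $(1+\beta)$-process has gap $O(\beta b/n+(\log n)/\beta)$ for every $b$ and every $\beta$.

## 1. Setting and results

### The model

There are $n\ge2$ bins, initially empty. Balls arrive in batches of size $b\ge 1$. Before each batch, the bins are ranked from heaviest to lightest, with ties in any order. The process then chooses a probability vector $p$, possibly depending on the history. We write $p_i$ for the probability of bin $i$ and $p_{(r)}$ for that of the bin of rank $r$, and likewise for other vectors. Each ball of the batch independently chooses a bin according to $p$.

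Let $x_i(t)$ be the total weight in bin $i$ after $t$ batches. Writing $\langle f\rangle=\frac1n\sum_i f_i$, put
$$y_i(t)=x_i(t)-\langle x(t)\rangle,\qquad \operatorname{Gap}(t)=\max_i y_i(t).$$
All logarithms are natural.

Each ball has a weight that is a fresh independent copy of a random variable $w\ge0$ with $\mathbb Ew=1$. We assume that, for some $S\ge1$,
$$\mathbb E e^{\theta w}\le 1+\theta+S\theta^2\qquad\text{for }|\theta|<1/(2S).\tag{W}$$
The weight parameter $S$ of [4] satisfies (W) by its definition, and unit weights have $S=1$. Such an $S$ exists whenever $\mathbb Ee^{\zeta w}<\infty$ for some $\zeta>0$: since $e^z\le1+z+z^2e^{|z|}$, one can take $S=\max\{1,\,1/\zeta,\,\mathbb E[w^2e^{\zeta w/2}]\}$.

The main example is Mitzenmacher's $(1+\beta)$-process [6]. With probability $\beta$ a ball takes the lighter of two uniform bins, and otherwise it takes one uniform bin. Thus $p_{(r)}=(1-\beta)/n+\beta(2r-1)/n^2$.

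### Previous results

For $b=1$, Peres, Talwar and Wieder [8] used the hyperbolic cosine potential to bound the gap of the $(1+\beta)$-process by $O(\log(n/\beta)/\beta)$. Los and Sauerwald [3, 5] improved this to $O((\log n)/\beta)$.

Berenbrink et al. [1] introduced the batched model and proved a gap of $O(\log n)$ for $\beta=1$ and $b=n$. For constant $\beta$ and $n\le b\le n^3$, the gap is $O(b/n+\log n)$ [3]. The main theorem of [4] shows that a smaller bias does better.

**Theorem A** (Los and Sauerwald [4, Theorem 4.1]). *Let $2n\log n\le b\le n^3$, $\varepsilon=\sqrt{(n/b)\log n}$ and $\delta\in(0,1)$. Suppose that in every batch*

- *$(\mathcal C_1)$: $\ \sum_{s\le r}p_{(s)}\le(1-\varepsilon)\frac rn$ for $1\le r\le\delta n$, and $\sum_{s\ge r}p_{(s)}\ge\big(1+\frac{\varepsilon\delta}{1-\delta}\big)\frac{n-r+1}n$ for $\delta n+1\le r\le n$;*
- *$(\mathcal C_3)$: $\ |p_i-\frac1n|\le\frac\varepsilon n$ for all $i$.*

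*Then there is $\kappa=\kappa(\delta,S)$ such that, for every $t\ge 0$,*
$$\Pr\Big[\operatorname{Gap}(t)\le\kappa\sqrt{(b/n)\log n}\Big]\ge1-n^{-2}.$$

The same paper proves a matching lower bound, which we do not revisit. For $b>n^3$ it gives the weaker upper bound $O(\sqrt{b/n}\,\log n)$.

I know of no simpler proof of Theorem A than the original, which has four parts:

1. The drift theorem of [3] bounds the expectations of two hyperbolic cosine potentials with different parameters.
2. The larger potential and the ball weights are controlled at every step inside the batches, which bounds the increments of the smaller potential.
3. A recovery argument and Kutin's bounded-differences inequality with bad events [2] keep the smaller potential at $O(n)$ for $\log^3n$ batches.
4. A third, truncated potential is analysed on that event.

The later paper [5] gives a self-contained proof of the drift theorem, but derives only an $O((b/n)\log n)$ bound for batches.

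### What is new

Fix $\varepsilon,\alpha\in(0,1]$ and write
$$p_i=\frac{1+\varepsilon d_i}{n},\qquad D_r=d_{(1)}+\dots+d_{(r)},$$
so that $D_n=0$. We assume that in every batch

- **(A)** $|d_i|\le1$ for all $i$;
- **(B)** $D_r\le-\alpha\min\{r,n-r\}$ for $1\le r<n$;
- **(C)** $d_{(r)}\le-\alpha$ for $1\le r\le\alpha n$.

**Theorem 1.** *Assume (W) and (A)–(C). For every $b\ge1$, every $t\ge0$ and every real $k\ge1$,*
$$\Pr\left[\operatorname{Gap}(t)>\frac{12}{\alpha}\log\Big(\frac{8e}{\alpha^2}\Big)\cdot\Big(\frac{\varepsilon b}{n}+\frac{Sk}{\varepsilon}\Big)\right]\le ne^{-k}.$$

Section 3 deduces Theorem A for all $b\ge n\log n$, and the bound for the $(1+\beta)$-process. The main contribution is the proof in Section 2, which rests on two ideas.

- **Use $L^k$ norms in place of expectations.** For an exponential potential with parameter $\gamma$, this multiplies the variance term by $k$, which is harmless if $\gamma\lesssim\varepsilon/k$. The batch analysis in Theorem A needs $\gamma\lesssim n/(\varepsilon b)=\varepsilon/\log n$ in any case, so $k\approx\log n$ costs nothing. This removes parts 2 and 3 above, and all conditioning on good events.
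- **Average over pairs of bins.** The resulting potential is invariant under translation, so we may centre it at the median load. Its drift inequality then takes a few lines and replaces the drift theorem.

Exponential potentials and prefix-sum comparisons come from [8, 3]. From [3, 4] we keep the observation that, when the potential is small, a very heavy bin must rank near the top and so drifts down. Products of exponential potentials are also used by Okechukwu [7], for graphical allocation. We use no result from these papers.

## 2. Proof of Theorem 1

Define
$$\frac1\gamma=\frac{12}{\alpha}\Big(\frac{\varepsilon b}{n}+\frac{Sk}{\varepsilon}\Big),\qquad \eta=\frac{\gamma\varepsilon b}{n},\qquad \sigma=\frac{\gamma Sk}{\varepsilon},\qquad \rho=\frac{\alpha\eta}{2}.$$
Then $\eta+\sigma=\alpha/12$ and $0<\rho<1$. We study a matrix, its row averages and its overall average:
$$W_{ij}=e^{\gamma(x_i-x_j)},\qquad R_i=\frac1n\sum_jW_{ij},\qquad Z=\frac1n\sum_iR_i .$$

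Fix a batch. Unprimed quantities refer to its start and primed quantities to its end. Bins keep their labels. Let $\mathcal F$ be the history at the start of the batch, including the ranking and the choice of $p$. For a random variable $X\ge0$ write
$$\|X\|=(\mathbb EX^k)^{1/k},\qquad \|X\|_{\mathcal F}=\big(\mathbb E[X^k\mid\mathcal F]\big)^{1/k}.$$

### Step 1: one pair of bins over one batch

**Lemma 2.** *For all $i,j$,*
$$\|W'_{ij}\|_{\mathcal F}\le \big(1+\rho+\eta(d_i-d_j)\big)\,W_{ij}.$$

*Proof.* This is trivial for $i=j$, so let $i\ne j$. The change $\xi$ in $x_i-x_j$ caused by one ball is $w$ with probability $p_i$, is $-w$ with probability $p_j$, and is $0$ otherwise. Put $\theta=k\gamma$, so that $S\theta=\sigma\varepsilon\le1/12$. By (W) and $p_i+p_j\le4/n$,
$$\mathbb E[e^{\theta\xi}\mid\mathcal F]\le1+\theta(p_i-p_j)+S\theta^2(p_i+p_j)\le\exp\Big(\frac{\theta\varepsilon}{n}(d_i-d_j+4\sigma)\Big).$$
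The $b$ balls are independent given $\mathcal F$. Raising this bound to the power $b/k$ therefore gives
$$\|W'_{ij}\|_{\mathcal F}\le e^z\,W_{ij},\qquad z=\eta(d_i-d_j+4\sigma).$$
Since $|z|\le\frac73\eta\le1$,
$$e^z\le1+z+z^2\le1+\eta(d_i-d_j)+\eta(4\sigma+6\eta)\le1+\eta(d_i-d_j)+\rho.\qquad\square$$

### Step 2: the averaged drift

This step is deterministic.

**Lemma 3.** *For every load vector,*
$$\frac1{n^2}\sum_{i,j}(d_i-d_j)W_{ij}\le-\alpha Z+\alpha,\tag{1}$$
*and for every bin $i$,*
$$\frac1n\sum_j(d_i-d_j)W_{ij}\le-\alpha R_i+\frac2\alpha Z.\tag{2}$$

*Proof.* Let $h$ be the bin of rank $\lceil n/2\rceil$. If $f_{(1)}\ge\dots\ge f_{(n)}$, then summation by parts and (B) give
$$\sum_id_if_i=\sum_{r<n}D_r\,(f_{(r)}-f_{(r+1)})\le-\alpha\sum_{r<n}\min\{r,n-r\}\,(f_{(r)}-f_{(r+1)})=-\alpha\sum_i|f_i-f_h|.$$
The last equality holds because the cut between ranks $r$ and $r+1$ separates exactly $\min\{r,n-r\}$ bins from $h$.

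Put $u_i=e^{\gamma(x_i-x_h)}$, $v_i=1/u_i$, $U=\langle u\rangle$ and $V=\langle v\rangle$. Then $W_{ij}=u_iv_j$ and $Z=UV$. Taking $f=u$ and $f=-v$, and using $u_h=v_h=1$, we get
$$\langle du\rangle\le-\alpha|U-1|,\qquad \langle dv\rangle\ge\alpha|V-1|.\tag{3}$$

The left side of (1) equals $V\langle du\rangle-U\langle dv\rangle$. By (3), it suffices to check that
$$V|U-1|+U|V-1|\ge UV-1.$$
This is trivial if $U,V\le1$. Otherwise we may assume $U\ge1$ by symmetry, and it follows from $UV-1=V(U-1)+(V-1)$.

The left side of (2) equals $d_iR_i-u_i\langle dv\rangle$, which is at most $d_iR_i$ by (3). So it suffices to show that $(d_i+\alpha)R_i\le2Z/\alpha$. This is clear if $R_i\le Z/\alpha$. Suppose that $R_i>Z/\alpha$. Every bin $j$ with $x_j\ge x_i$ has $R_j\ge R_i$, and the $R_j$ average to $Z$. Hence there are fewer than $\alpha n$ such bins, and (C) gives $d_i+\alpha\le0$. $\square$

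### Step 3: the triangle inequality

Apply the triangle inequality for $\|\cdot\|_{\mathcal F}$ (Minkowski's inequality) to the averages defining $Z'$ and $R_i'$. Lemmas 2 and 3, with $\alpha\eta=2\rho$, give
$$\|Z'\|_{\mathcal F}\le(1+\rho)Z+\eta(-\alpha Z+\alpha)=(1-\rho)Z+2\rho,$$
$$\|R_i'\|_{\mathcal F}\le(1+\rho)R_i+\eta\Big(-\alpha R_i+\frac2\alpha Z\Big)=(1-\rho)R_i+\frac{4\rho}{\alpha^2}Z.$$
By the tower property, $\big\|\,\|X\|_{\mathcal F}\big\|=\|X\|$. The triangle inequality for $\|\cdot\|$ now yields
$$\|Z'\|\le(1-\rho)\|Z\|+2\rho,\qquad \|R_i'\|\le(1-\rho)\|R_i\|+\frac{4\rho}{\alpha^2}\|Z\|.$$
Initially $Z=R_i=1$. By induction, for all $t$ and $i$,
$$\|Z(t)\|\le2,\qquad\|R_i(t)\|\le\frac8{\alpha^2}.\tag{4}$$

Jensen's inequality gives $e^{\gamma y_i}\le R_i$. So, by Markov's inequality for $R_i(t)^k$,
$$\Pr\Big[y_i(t)>\frac1\gamma\log\frac{8e}{\alpha^2}\Big]\le\Pr\Big[R_i(t)>e\cdot\frac8{\alpha^2}\Big]\le e^{-k}.$$
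A union bound over the $n$ bins proves Theorem 1. $\blacksquare$

## 3. Consequences

**Corollary 4.** *Theorem A holds for every $b\ge n\log n$, with*
$$\kappa=\frac{12(1+3S)}{\delta}\log\frac{8e}{\delta^2}.$$

*Proof.* We have $\varepsilon\le1$, and we check (A)–(C) with $\alpha=\delta$. Condition $(\mathcal C_3)$ is (A).

For $r\le\delta n$, the first half of $(\mathcal C_1)$ says that $D_r\le-r$. For $\delta n\le r<n$, the second half, applied at $r+1$, says that $D_r\le-\frac\delta{1-\delta}(n-r)$. Together these give (B).

For $r\le\delta n$, the inequality $D_r\le-r$ and (A) force $d_{(r)}=-1$. This gives (C).

Apply Theorem 1 with $k=3\log n$. Then $ne^{-k}=n^{-2}$, and $\varepsilon b/n=(\log n)/\varepsilon=\sqrt{(b/n)\log n}$. $\square$

Read literally, the hypotheses of Theorem A force $p$ to be constant on the top $\delta n$ ranks. The $(1+\beta)$-process needs a constant factor between the parameters of $(\mathcal C_1)$ and $(\mathcal C_3)$. Theorem 1 covers it directly.

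**Corollary 5.** *For every $b\ge1$, $\beta\in(0,1]$ and $t\ge0$, the $(1+\beta)$-process with weights obeying (W) satisfies*
$$\Pr\left[\operatorname{Gap}(t)\le190\Big(\frac{\beta b}n+\frac{3S\log n}\beta\Big)\right]\ge1-n^{-2}.$$
*For $b\ge n\log n$ and $\beta=\sqrt{(n/b)\log n}$, the bound on the gap is $190(1+3S)\sqrt{(b/n)\log n}$.*

*Proof.* With $\varepsilon=\beta$ we have $d_{(r)}=(2r-1)/n-1$ and $D_r=-r(n-r)/n$. So (A)–(C) hold with $\alpha=1/3$. Take $k=3\log n$ and note that $36\log(72e)<190$. $\square$

For this process, Corollary 5 also contains the sequential bound $O((\log n)/\beta)$, and the bound $O(b/n+\log n)$ for constant $\beta$, now with no restriction on $b$.

**Random tie-breaking.** A variant in [4] averages $p$, and hence $d$, over each group of equally loaded bins. If (A)–(C) hold before averaging, all our results hold for this variant. Averaging preserves (A), and so Lemma 2. It leaves $\langle du\rangle$ and $\langle dv\rangle$ unchanged, and so preserves (3). Finally, (C) was used only when fewer than $\alpha n$ bins have load at least $x_i$. In that case the whole group of $i$ has rank below $\alpha n$, so $d_i\le-\alpha$ after averaging too.

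**The load profile.** The exponential tails of [4] also follow from (4). By Markov's inequality, $Z(t)\le2e$ with probability at least $1-e^{-k}$. By Jensen's inequality, $\langle e^{\gamma y}\rangle\le Z$ and $\langle e^{-\gamma y}\rangle\le Z$. On this event, therefore,
$$\#\{i:|y_i(t)|\ge z\}\le4e\,n\,e^{-\gamma z}\qquad\text{for all }z\ge0.$$
In the setting of Theorem A with $k=3\log n$, we have $1/\gamma=\frac{12(1+3S)}{\delta}\sqrt{(b/n)\log n}$.
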